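# Cusp Universality for Wigner-type Matrices: Sharp Tail Criterion and Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study complex Hermitian Wigner-type matrices with heavy-tailed entries near a cusp of the density of states. Let $x$ denote a normalised entry. Pearcey statistics hold, up to an explicit shift, whenever $s^4\,\mathbb P(s\le|x|\le s+\sqrt s)\to0$. In particular a fourth moment suffices, and so does a power tail of index above $7/2$. When this quantity is merely bounded, we identify all limit processes and give a necessary and sufficient condition for the Pearcey limit. When all moments are finite, we obtain the optimal convergence rate $N^{-1/4+\epsilon}$.

## 1. Introduction

According to the Wigner–Dyson–Mehta conjecture, local eigenvalue statistics forget the law of the matrix entries. For Wigner-type matrices the density of states has only two kinds of singularities, square root edges and cubic root cusps [4]. At a cusp the sine and Airy processes give way to the Pearcey process [6, 19].

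This process was first found in exactly solvable models [2, 6, 7, 12, 16]. Erdős, Krüger and Schröder [11] proved its universality for complex Wigner-type matrices. The real symmetric case is treated in [8], and correlated entries by Erdős, Henheik and Riabov [10]. These three works assume that all moments of the entries are finite. The error in [11] is $N^{-c}$ with an unspecified $c>0$.

Much more is known in the other regimes. In the bulk, $2+\epsilon$ moments suffice [3]. At the edge of a Wigner matrix, Lee and Yin [15] showed that the Tracy–Widom law holds exactly when $s^4\mathbb P(|x|>s)\to0$. See [9] for the critical case and [5] for a different transition at the lower edge of covariance matrices. The optimal rate at the edge is due to Schnelli and Xu [17].

We prove the corresponding results at the cusp. The criterion differs from that of [15], because most large entries are harmless. An entry $w_{ij}$ multiplies the characteristic polynomial by roughly $1-|w_{ij}|^2G_{ii}G_{jj}$, where $G$ is the resolvent. Near the cusp, $G_{ii}$ is deterministic and real up to $N^{-1/4}$. So the dangerous entries are those whose modulus lies within $N^{-1/4}$ of a resonant value of order one. In the variable $s=\sqrt N|w_{ij}|$ this window has width $\sqrt s$, and there are $N^2\sim s^4$ entries. Each resonant entry becomes an *inlier* in the sense of [1]. The other large entries only translate the process.

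Our necessity result has a limited range. We assume throughout that $s^4\mathbb P(s\le|x|\le s+\sqrt s)$ is bounded, which includes the critical tail index $7/2$. We expect the Pearcey limit to fail for heavier tails as well, but we do not prove this. We treat only independent entries in the complex Hermitian class.

The proof has three steps. In Section 3 we transfer the local law of [11] to truncated entries, using the self-consistent comparison of Knowles and Yin [14], and then restore the large entries. Conditioning on the large entries goes back to [3, 15]. The new point is a system of weights under which resonances are allowed. In Section 4 we match three moments, in the spirit of [18], with an ensemble that keeps the large entries and has a Gaussian component of order one. In Section 5 we analyse this ensemble with the Brézin–Hikami formula, as initiated in [13].

**Notations.** We write $\psi:=N^{-1/4}$, and $\langle\cdot\rangle$ for normalised traces and averages. Constants in $\lesssim$ and $\sim$ do not depend on $N$. An event is *likely* if its probability is at least $1-N^{-c}$ for some $c>0$. It holds *with very high probability* (w.v.h.p.) if its probability is $1-O(N^{-D})$ for every $D$. We write $X\prec Y$ if $|X|\le N^\epsilon Y$ w.v.h.p. for every $\epsilon>0$. The letter $e=\{i,j\}$, $i\le j$, denotes a pair of indices, and $w_e=w_{ij}$. The Hilbert–Schmidt norm is not normalised.

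## 2. Main results

### 2.1. The Dyson equation

Let $H=A+W$, where $A=\operatorname{diag}(a_i)$ is real and deterministic, and $W=W^*$ has independent centred entries $w_{ij}$, $i\le j$. Put $s_{ij}=\mathbb E|w_{ij}|^2$ and $S=(s_{ij})$. For $z$ in the upper half plane $\mathbb H$, let $m(z)\in\mathbb H^N$ be the unique solution of
$$-\frac1{m_i(z)}=z-a_i+\sum_js_{ij}m_j(z).\tag{2.1}$$
Set $M=\operatorname{diag}(m)$, $\rho=\pi^{-1}\operatorname{Im}\langle m\rangle$ and $G=(H-z)^{-1}$.

### 2.2. Cusp universality

Define
$$\phi(s):=s^4\sup_{N,i,j}\mathbb P\big(s\le\sqrt N|w_{ij}|\le s+\sqrt s\big),\qquad \phi_N:=\sup_{s\ge N^{1/4}}\phi(s).$$

**Assumption (A)** (Tails). We have $|a_i|\lesssim1$ and $\sup_{s\ge1}\phi(s)<\infty$.

**Assumption (B)** (Fullness). We have $s_{ii}\ge c/N$, and for $i<j$ the covariance matrix of $(\operatorname{Re}w_{ij},\operatorname{Im}w_{ij})$ is at least $c/N$.

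**Assumption (C)** (Physical cusp). At a point $\mathfrak b_0$ the density $\rho$ has an exact cusp, the midpoint of a gap of length $O(\psi^3)$, or a local minimum of height $O(\psi)$. Moreover $\max_i|m_i(z)|\lesssim1$ for $|\operatorname{Re}z-\mathfrak b_0|\le c$.

Assumptions (B) and (C) are those of [11]. We call $H$ *light* if it satisfies the moment assumption of [11], namely $|a_i|\lesssim1$ and $\mathbb E|\sqrt Nw_{ij}|^p\le C_p$ for all $p$. Light matrices satisfy (A). Summing over consecutive windows, (A) gives
$$\mathbb P(|w_e|>\lambda)\lesssim N^{-7/4}\lambda^{-7/2}\qquad(\lambda\ge N^{-1/2}),\tag{2.2}$$
with an additional factor $\phi_N$ if $\lambda\ge\psi$. In particular $\mathbb E|\sqrt Nw_e|^3\lesssim1$. By [4, Proposition 2.4] and [11, Proposition 3.2], near $\mathfrak b_0$ we have
$$\|m(z)-m(z')\|_\infty\lesssim|z-z'|^{1/3},\qquad\rho(\mathfrak b_0+\mathrm i\eta)\sim\eta^{1/3}\quad(\psi^3\le\eta\le1).\tag{2.3}$$

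Lemma 3.1 constructs the cusp parameters $\mathfrak b=\mathfrak b_0+O(\psi^3)$, $\gamma\sim1$ and $\alpha=O(1)$. For a suitable real $g_0$, the function $v(\zeta)=(\langle m(\mathfrak b+\psi^3\zeta/\gamma)\rangle-g_0)/\gamma\psi$ satisfies
$$v^3-\alpha v+\zeta=O(\psi)\qquad\text{for bounded }\zeta\in\mathbb H.$$
The profile $\pi^{-1}\operatorname{Im}v$ thus has, to leading order, a gap of length $4(\alpha/3)^{3/2}$ or a minimum of height $\sqrt{-\alpha}/\pi$. These are the parameters of [11, Theorem 2.3], specified to higher accuracy. At an exact cusp they coincide with those of [11].

With $P(\zeta)=\zeta^4/4-\alpha\zeta^2/2$, the Pearcey kernel is
$$K_\alpha(x,y)=\frac1{(2\pi\mathrm i)^2}\int_\Xi\mathrm dz\int_{\mathrm i\mathbb R}\mathrm dw\,\frac{\mathrm e^{P(z)-P(w)+xz-yw}}{w-z}.$$
Here $\Xi$ runs from $\pm\infty\mathrm e^{\mathrm i\pi/4}$ to $0$ and from $0$ to $\pm\infty\mathrm e^{-\mathrm i\pi/4}$. Given a shift $\tau\in\mathbb R$, rescale the eigenvalues of $H$ as $x_i=\gamma N^{3/4}(\lambda_i-\mathfrak b)-\tau$. For $F\in C_c^\infty(\mathbb R^k)$ put
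$$\mathcal E_N(F,\tau):=\mathbb E\sum_{i_1,\dots,i_k\text{ distinct}}F(x_{i_1},\dots,x_{i_k})-\int_{\mathbb R^k}F(\boldsymbol x)\det\big(K_\alpha(x_i,x_j)\big)\,\mathrm d\boldsymbol x.$$
We say that *Pearcey statistics hold with shift $\tau$* if $\mathcal E_N(F,\tau)\to0$ for all $k$ and $F$.

**Theorem 2.1** (Criterion). *Assume (A)–(C). The deterministic shift $\tau_N$ defined in (5.4) satisfies $|\tau_N|\lesssim\phi_N\log N$ and has the following properties.*

*(i) Let $\tau_N'$ be a bounded sequence. Pearcey statistics hold with shift $\tau_N+\tau_N'$ if and only if $\tau_N'\to0$ and*
$$\sum_{i<j}\mathbb P\Big(\big|1-|w_{ij}|^2m_i(\mathfrak b)m_j(\mathfrak b)\big|\le RN^{-1/4}\Big)\to0\quad\text{for every }R>0.\tag{NR}$$
*Otherwise convergence fails already for $k=1$.*

*(ii) Every subsequence has a further subsequence along which the process with shift $\tau_N$ converges to a Pearcey process with Poisson inliers, defined in (5.6). The convergence holds in distribution and for all correlation functions.*

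**Corollary 2.2.** *Assume (A)–(C).*

*(i) If $\phi(s)\to0$, then Pearcey statistics hold with shift $\tau_N$.*

*(ii) They hold with shift $0$ if $\phi(s)\log s\to0$, or if $s^4\sup_{N,i,j}\mathbb P(\sqrt N|w_{ij}|>s)\to0$.*

*(iii) Let $N$ be even and let $A$ have eigenvalues $\pm1$ with equal multiplicities. Let the $\sqrt Nw_{ij}$, $i<j$, be copies of a fixed variable $x$ with $\mathbb E|x|^2=1$, and let the $\sqrt Nw_{ii}$ be standard Gaussian. Then Pearcey statistics hold with shift $0$ if and only if*
$$\lim_{s\to\infty}s^4\,\mathbb P\big(s\le|x|\le s+\sqrt s\big)=0.$$

For example, let $\mathbb P(|x|>s)=cs^{-a}$ for large $s$ in (iii). The Pearcey limit then holds for $a>7/2$ and fails for $a=7/2$. It also holds whenever $\mathbb E|x|^4<\infty$. No moment of lower order is sufficient: the limit fails if the tail of $|x|$ consists of atoms of mass $2^{-4j}$ at the points $2^j$.

**Theorem 2.3** (Optimal rate). *If $H$ is light and satisfies (B) and (C), then $\mathcal E_N(F,0)=O(N^{-1/4+\epsilon})$ for all $k$, $F$ and $\epsilon>0$. The exponent $1/4$ cannot be increased, even for a deformed GUE matrix with an exact cusp.*

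### 2.3. Local law

We use two special cases of [11, Theorem 2.5 and Corollary 2.8]. Both concern light matrices satisfying (B).

**(L1)** Under (C), for $z=\mathfrak b+\mathrm i\eta$ with $N^{-3/4+\epsilon}\le\eta\le1$, we have $(G-M)_{xy}\prec N^{-1/2}\eta^{-1/3}$.

**(L2)** Suppose that $m$ extends analytically to a disc of radius $\sim1$ centred on $\mathbb R$, is bounded there, and is real on $\mathbb R$. Then on a concentric disc of radius $\sim1$ we have $\|G\|\lesssim1$ w.v.h.p., $(G-M)_{xy}\prec N^{-1/2}$ and $\operatorname{Tr}(G-M)\prec1$.

## 3. Local law

### 3.1. Stability and shape analysis

Fix a small constant $t>0$ as in Lemma A.1. Let $\hat m$ solve (2.1) with $\hat s_{ij}:=s_{ij}-t/N$ in place of $s_{ij}$, and set
$$\omega(z):=z+t\langle m(z)\rangle,\qquad Z(\omega):=\omega-t\langle\hat m(\omega)\rangle.$$
By uniqueness, $m(z)=\hat m(\omega(z))$ and $Z(\omega(z))=z$.

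**Lemma 3.1.** *There is a real point $\omega_*=\omega(\mathfrak b_0)+O(\psi)$ such that $\hat m$ extends analytically to a disc of radius $\sim1$ around $\omega_*$. On this disc $|\hat m_i|\sim1$, and $(1-\hat m^2\hat S)^{-1}$ is bounded on $\ell^\infty$. At its real points $\hat m$ is real and $\hat m_i'\sim1$. These properties persist if the $\hat s_{ij}$ are changed by $o(1/N)$. Moreover, there are $\mathfrak b=\mathfrak b_0+O(\psi^3)$, $\gamma\sim1$ and $\alpha=O(1)$ with*
$$\gamma\psi^{-3}\big(Z(\omega_*+t\gamma\psi\zeta)-\mathfrak b\big)=-\zeta^3+\alpha\zeta+O(\psi|\zeta|^4).\tag{3.1}$$

*Proof.* Near $\mathfrak b_0$, (2.1) and (C) give $|m_i|\sim1$ and $\operatorname{Im}m_i\sim\rho$. At $z_0=\mathfrak b_0+\mathrm i\psi^3$, the imaginary part of (2.1) reads
$$|m|^2\hat S\operatorname{Im}m=\operatorname{Im}m-|m|^2\big(\psi^3+t\langle\operatorname{Im}m\rangle\big)\le(1-c)\operatorname{Im}m.$$
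Hence $\mu^2\hat S$ is a strict contraction for all vectors $\mu$ near $m(z_0)$, in a weighted maximum norm equivalent to that of $\ell^\infty$. The real vector $\operatorname{Re}m(z_0)$ solves the equation for $\hat m$ at $\omega_0:=\operatorname{Re}\omega(z_0)$ up to $O(\psi)$. The implicit function theorem gives an analytic solution on a disc around $\omega_0$, real on $\mathbb R$, with derivative $\sum_{n\ge0}(\hat m^2\hat S)^n\hat m^2$. At real points all components of this derivative are $\sim1$. The solution therefore has positive imaginary part on the upper half of a smaller disc, so it equals $\hat m$. The argument tolerates changes of size $o(1/N)$ in $\hat s_{ij}$.

The function $\langle\hat m\rangle$ is the Stieltjes transform of a probability measure whose support is bounded and avoids the disc. So $-Z'''\sim1$ at real points of a smaller disc. By (2.3), for a large constant $C$ the three points $v_n=(\omega(\mathfrak b_0+\mathrm iC^n\psi^3)-\omega_0)/\psi$, $n=1,2,3$, are bounded and separated. They satisfy $Z(\omega_0+\psi v_n)=\mathfrak b_0+O(\psi^3)$. Taylor expansion and interpolation give
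$$Z(\omega_0)=\mathfrak b_0+O(\psi^3),\qquad Z'(\omega_0)=O(\psi^2),\qquad Z''(\omega_0)=O(\psi).$$
Let $\omega_*=\omega_0+O(\psi)$ be the real zero of $Z''$. Then (3.1) holds with
$$\mathfrak b:=Z(\omega_*),\qquad t^3\gamma^4:=-6/Z'''(\omega_*),\qquad\alpha:=t\gamma^2\psi^{-2}Z'(\omega_*).\qquad\square$$

At an exact cusp, the cubic root behaviour forces $Z'=Z''=0$ at $\omega(\mathfrak b_0)$. Then $\mathfrak b=\mathfrak b_0$, $\alpha=0$ and $\rho(\mathfrak b+x)\approx\frac{\sqrt3}{2\pi}\gamma^{4/3}|x|^{1/3}$. In all cases (2.3) holds with $\mathfrak b$ in place of $\mathfrak b_0$, by Harnack's inequality.

### 3.2. Large entries

For $e=\{i,j\}$ let $q_e=\hat m_i\hat m_j$ and $q_e^*=q_e(\omega_*)$. We measure closeness to resonance by
$$\kappa_e(w):=\frac{1+|w|^2}{|1-|w|^2q_e^*|+\psi|w|^2},\qquad 1\lesssim\kappa_e\lesssim\psi^{-1}.$$
If $\psi\lesssim|u|\lesssim\operatorname{Im}u\le c$, then
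$$|1-|w|^2q_e(\omega_*+u)|\gtrsim(1+|w|^2)/\kappa_e(w).\tag{3.2}$$
This is clear if $q_e^*<0$. If $q_e^*>0$, then $\hat m_i$ and $\hat m_j$ have the same sign at $\omega_*$, so $|q_e'(\omega_*)|\sim1$. Then $|\operatorname{Im}q_e(\omega_*+u)|\sim|u|\sim|q_e(\omega_*+u)-q_e^*|$, and (3.2) follows.

By the definition of $\phi$, for any interval $I\subset[c,C]$ of length $O(\psi)$,
$$\mathbb P(|w_e|\in I)\lesssim\phi_NN^{-2}.\tag{3.3}$$

Call an entry $\lambda$-*large* if its modulus exceeds $\lambda$. Call a $\lambda$-large entry *isolated* if it is off-diagonal and shares no index with another $\lambda$-large entry.

**Lemma 3.2.** *Let $\lambda=N^{-\beta}$ with $0<\beta\le1/50$. W.v.h.p. the sum of $\kappa_e(w_e)$ over the $\lambda$-large entries is at most $N^{1/4}\lambda^{-4}$. The number of $\lambda$-large entries that are not isolated is $\prec1$, and it is likely to be zero.*

*Proof.* The weight $\kappa_e$ is bounded unless $q_e^*>0$ and $|w|$ is close to $(q_e^*)^{-1/2}$. By (2.2) and (3.3), the sum has mean $O(N^{1/4}(\lambda^{-7/2}+\log N))$. Its terms are independent and $O(N^{1/4})$, so Chernoff's bound applies.

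View the large entries as edges of a graph. Each is present with probability at most $p\lesssim N^{-3/2}N^{-1/10}$. A connected subgraph with $n$ edges occurs with probability $O(N^{n+1}p^n)$. There are $n$ disjoint components other than single off-diagonal edges with probability at most $(N^3p^2+Np)^n$. Both bounds are $O(N^{-D})$ for $n\ge n(D)$, and the second is polynomially small for $n=1$. $\square$

### 3.3. Bootstrapping

Fix a small $\delta>0$ and put
$$\ell=N^{-\delta},\qquad\eta_1=N^{-3/4+30\delta},\qquad z_1=\mathfrak b+\mathrm i\eta_1,\qquad\Psi=N^{-1/2}\eta_1^{-1/3}=N^{-1/4-10\delta}.$$
Let $J$ be a set of indices with $|J|\lesssim N^{1/4+4\delta}$. It will carry the large entries, and we truncate its rows more strongly. Set
$$r_x(\eta)=\begin{cases}\max(\Psi^{1/2},\eta^{1/3}),&x\in J,\\1,&x\notin J,\end{cases}\qquad\ell_e=\ell\,r_i(\eta_1)\,r_j(\eta_1).$$
The pairs with one index in $J$, the pairs with both indices in $J$, and the second term below contribute $N^{-1/16}$, $N^{-3/8}$ and $N^{-1/4}$ respectively, up to factors $N^{C\delta}$. Hence, for small $\delta$,
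$$\sum_{e\cap J\ne\emptyset}N^{-7/4}\ell_e^{-7/2}+N^{1/4+5\delta}\max_eN^{-1}\ell_e^{-2}\le N^{-1/20}.\tag{3.4}$$

For laws $\mu,\mu'$ on $\{|u|\le2\ell_e\}$, define their *discrepancy*
$$p_e(\mu,\mu')=\sum_{1\le a+b\le3}\ell_e^{-a-b}\Big|\int u^a\bar u^b\,\mathrm d(\mu-\mu')\Big|+\ell_e^{-4}\int|u|^4\,\mathrm d(\mu+\mu').$$
If $W^\theta$ has independent entries with laws $(1-\theta)\mu_e+\theta\mu_e'$, then
$$\frac{\mathrm d}{\mathrm d\theta}\mathbb E\varphi(W^\theta)=\sum_e\mathbb E\int\varphi(W^\theta_{e\to u})\,(\mu_e'-\mu_e)(\mathrm du),\tag{3.5}$$
where $e\to u$ means that the entry $e$ is set to $u$. Suppose the $u$-derivatives of orders $1\le n\le4$ are bounded by $\varepsilon\ell_e^{-n}$ on $|u|\le2\ell_e$. By Taylor's theorem the integral in (3.5) is then $O(\varepsilon\,p_e(\mu_e,\mu_e'))$.

By Lemma A.1 there is a light matrix $W^0$ with entries $O(N^{-1/2})$ whose moments up to order three are those of $W$. Call a Hermitian matrix with independent entries *admissible* if each entry $e$ is bounded by $2\ell_e$ and has discrepancy at most $N^{-7/4+4\delta}+p_e'$ from $w^0_e$, where $\sum_ep_e'\lesssim N^{-1/20}$. The entries need not be centred. Entrywise mixtures of admissible matrices are admissible.

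**Proposition 3.3.** *Let $W'$ be admissible. For $z=\mathfrak b+\mathrm i\eta$ with $\eta_1\le\eta\le1$, the resolvent of $A+W'$ satisfies*
$$(G-M)_{xy}\prec r_xr_y,\qquad\operatorname{Im}G_{xx}\prec\eta^{1/3}.\tag{3.6}$$

*Proof.* Let $W^\theta$ interpolate between $W^0$ and $W'$. We prove (3.6) uniformly in $\theta$. It holds at $\theta=0$ by (L1), and it is trivial at $\eta=1$. Let $L=N^{\delta/4}$. It suffices to deduce (3.6) at $\eta$ from (3.6) at some $\eta'\in[\eta,L^{1/2}\eta]$.

Monotonicity of $\eta\operatorname{Im}G_{xx}$, the resolvent identity and the Ward identity bound both $\operatorname{Im}G_{xx}(\eta)$ and $|G_{xy}(\eta)-G_{xy}(\eta')|$ by $L^{1/2}\max_x\operatorname{Im}G_{xx}(\eta')$. Since $\eta^{1/3}\le r_x\le1$, w.v.h.p. at $\eta$ we have
$$\operatorname{Im}G_{xx}\le L\eta^{1/3},\qquad|G_{xy}|\le L\min(r_x/r_y,\,r_y/r_x).\tag{3.7}$$

Work on this event and fix $e=\{i,j\}$. Add a matrix $V$ supported on the positions $(i,j)$ and $(j,i)$, whose entries are independent complex variables of modulus at most $6\ell_e$. The resolvent becomes $G-G\mathcal TG$, where $\mathcal T=V(1+GV)^{-1}$ is supported on $e\times e$. Since $L\ell\ll1$ and $\mathcal T=V-VG\mathcal T$, we have $|\mathcal T_{ab}|\lesssim\ell r_ar_b$ for $a,b\in e$. The same holds at $\bar z$.

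Put $g_x(e)=\sum_{a\in e}(|G_{xa}|+|G_{ax}|)$. By the Ward identity,
$$\sum_eg_x(e)^2\lesssim LN\eta^{-2/3}\le LN^2\Psi^2.\tag{3.8}$$
Let $X$ be the real or imaginary part of $(G-M)_{xy}/r_xr_y$, or let $X=\eta^{-1/3}\operatorname{Im}G_{xx}=\eta^{2/3}(G(z)G(\bar z))_{xx}$. Writing $\overline{G_{xy}(z)}=G_{yx}(\bar z)$, we extend $X$ holomorphically in $V$. By (3.7) it then changes by at most $\varepsilon_e$, where
$$\varepsilon_e\lesssim\min\big(L^2\ell,\ g_x(e)g_y(e)/\Psi\big)\qquad\text{or}\qquad\varepsilon_e\lesssim L\ell\,g_x(e)\lesssim L^2\ell,$$
respectively. In the second case we used that the $x$-th row and column of $G$ change in norm by $O(\ell g_x(e)L^{1/2}\eta^{-1/3})$.

In both cases $\varepsilon_e\le1$, and (3.8) gives $\sum_e\varepsilon_e\lesssim L^2N^2\Psi$. By admissibility,
$$\sum_ep_e\varepsilon_e\lesssim L^2N^{1/4+4\delta}\Psi+N^{-1/20}\le1.$$
For $p\in\mathbb N$, the function $X^{2p}$ changes by $O(\varepsilon_e(1+|X|)^{2p-1})$. Cauchy's estimates and (3.5) give
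$$\Big|\frac{\mathrm d}{\mathrm d\theta}\mathbb EX^{2p}\Big|\le C_p\big(1+\mathbb EX^{2p}\big).$$
The complement of the event (3.7) is negligible here, because $\|G\|\le N$. Gronwall's lemma and Markov's inequality give $X\prec1$. $\square$

### 3.4. Restoring the large entries

Let $B$ be a deterministic Hermitian matrix whose nonzero entries $b_e$ lie on disjoint off-diagonal pairs, with $\sum_e\kappa_e(b_e)\le N^{1/4+4\delta}$. Let $J$ be the union of these pairs. Set $\kappa_x=\kappa_e(b_e)$ if $x\in e$, and $\kappa_x=1$ if $x\notin J$. Put $\Lambda=\operatorname{diag}(\sqrt{\kappa_x})$.

**Proposition 3.4.** *If $W'$ is admissible, then $G^B=(A+W'+B-z_1)^{-1}$ satisfies*
$$G^B_{xy}\prec\sqrt{\kappa_x\kappa_y},\qquad\operatorname{Im}\operatorname{Tr}G^B\prec N^{3/4+10\delta}.$$
*In particular, $A+W'+B$ has $\prec N^{40\delta}$ eigenvalues within $\eta_1$ of $\mathfrak b$.*

*Proof.* On the block $J\times J$ let $Q=G-M$ and $T=B(1+MB)^{-1}$. Then
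$$G^B=G-G_{\cdot J}\,\mathcal T\,G_{J\cdot},\qquad\mathcal T=T(1+QT)^{-1}.$$
The matrix $T$ consists of $2\times2$ blocks with entries $O\big((1+|b_e|^2)/|1-|b_e|^2m_im_j|\big)$. So $\|\Lambda^{-1}T\Lambda^{-1}\|\lesssim1$ by (3.2). By (3.6), $\|\Lambda Q\Lambda\|\prec N^{1/4+4\delta}\Psi=N^{-6\delta}$. Hence $\|\Lambda^{-1}\mathcal T\Lambda^{-1}\|\lesssim1$ w.v.h.p.

Again by (3.6),
$$\sum_{y\in J}\kappa_y\big(|G_{xy}|^2+|G_{yx}|^2\big)\prec\kappa_x+N^{1/4+4\delta}\Psi\lesssim\kappa_x.$$
This gives the entrywise bound. Finally,
$$\|G^B-G\|_{\rm HS}\lesssim\sum_{y\in J}\kappa_y\operatorname{Im}G_{yy}/\eta_1\prec N^{14\delta}/\eta_1.$$
The trace bound follows from $\operatorname{Im}\operatorname{Tr}G^B=\eta_1\|G^B\|_{\rm HS}^2$ and (3.6). $\square$

## 4. Green function comparison

Let $\ell_*=N^{-1/50}$, $b_e=w_e\mathbf 1(|w_e|>\ell_*)$ and $B_*=(b_e)$. Lemma A.1 provides independent variables $y_e$, independent of $W$, whose moments up to order three are those of $w_e$ conditioned on $|w_e|\le\ell_*$. They form a matrix $Y=\mathbb EY+Y'+\sqrt t\,U$. Here $Y'$ is light, centred and full, and $U$ is an independent GUE matrix with entries of variance $1/N$. Set
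$$\widetilde H:=A+B_*+Y.$$
For $f\in C_c^\infty(\mathbb R)$ and a shift $|\tau|\le(\log N)^2$, let $X_f=\sum_if(x_i)$.

**Proposition 4.1.** *(i) For both $H$ and $\widetilde H$, the number of points $x_i$ in a fixed compact set is $\prec1$.*

*(ii) If $F$ is smooth with polynomially bounded derivatives, then the expectations of $F(X_{f_1},\dots,X_{f_k})$ for $H$ and $\widetilde H$ differ by $O(N^{-c})$.*

*(iii) Let $H$ be light and construct $\widetilde H$ with $\ell_*=\infty$. For $f_j$ supported in a fixed compact set, the expectations of $\prod_jX_{f_j}$ differ by $O(N^{-1/4+\epsilon}\prod_j\|f_j\|_{C^6})$.*

*Proof. Step 1: conditioning.* We may condition on $|y_e|\le N^{-2/5}$ for all $e$, since this changes moments and expectations by $O(N^{-D})$. Let $B$ consist of the isolated $\ell$-large entries of $W$. By Lemma 3.2, w.v.h.p. it is as in Section 3.4. Call $e$ *defective* if it is not in the support of $B$ and $|w_e|>\ell_e$. By Lemma 3.2 and (3.4), the number of defective pairs is $\prec1$, and it is likely to be zero.

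Condition on the $\ell$-large entries and on the set of defective pairs. The other entries remain independent. We claim that $H-A-B$ and $\widetilde H-A-B$ are admissible once their defective entries are set to zero.

Consider first a pair that is neither defective nor in the support of $B$. The entry of the first matrix is $w_e$ conditioned on $|w_e|\le\ell_e$. By (2.2) its discrepancy from $w_e^0$ is $O(N^{-7/4}\ell_e^{-7/2})$. The same bound holds for the second matrix:

- If $e$ meets $J$, then $\ell_e<\ell_*$ and the entry is $y_e$. Its moments of order $n\le3$ differ from those of $w_e$ by $O(N^{-7/4}\ell_*^{n-7/2})$.
- Otherwise the entry is $b_e+y_e$. Its moments up to order three differ from those of the first entry by $O(N^{-2/5}\mathbb P(|w_e|>\ell_*))$.

On the remaining pairs, at most $N^{1/4+5\delta}$ in number, the entry is $0$ or $y_e$ and the discrepancy is $O(N^{-1}\ell_e^{-2})$. The claim follows from (3.4).

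Proposition 3.4 and interlacing now give (i), since $\delta$ is arbitrary. By (i), in proving (ii) we may assume that there are no defective pairs. We apply (3.5) to the two admissible matrices. Proposition 3.4 holds along the interpolation.

*Step 2: derivatives.* Let $G$ be the resolvent of the interpolating matrix, including $B$. For $e=\{i,j\}$ put
$$\upsilon_e=\sum_{a\in e}\operatorname{Im}G_{aa}(z_1)/\kappa_a,$$
and let a hat denote the $e\times e$ block of $\Lambda^{-1}(\cdot)\Lambda^{-1}$. W.v.h.p. $\|\widehat G(z_1)\|+\upsilon_e\le N^{\delta/2}$. Since $\ell_e\sqrt{\kappa_i\kappa_j}\lesssim\ell$, changing the entry $e$ by $O(\ell_e)$ increases $\|\widehat G(z_1)\|$ and $\upsilon_e$ by at most a constant factor.

For $|z-z_1|\le2\eta_1$, the spectral theorem bounds the norm of each row and column of $G(z)$ by $C\eta_1/|\operatorname{Im}z|$ times its norm at $z_1$. Therefore
$$\|\widehat{G^2}(z)\|\lesssim\frac{\eta_1\upsilon_e}{|\operatorname{Im}z|^2},\qquad\|\widehat G(z)\|\lesssim\frac{N^{\delta/2}\eta_1}{|\operatorname{Im}z|}.$$
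The $n$-th derivative of $\operatorname{Tr}G$ in a direction $V$ is $(-1)^nn!\operatorname{Tr}[(VG)^{n-1}VG^2]$.

Express $X_f$ by the Helffer–Sjöstrand formula with an almost analytic extension of order five. This is an integral of $\operatorname{Tr}G(z)$ over a box of side $O(\psi^3)$, against a weight $O(\|f\|_{C^6}\psi^{-3}|\operatorname{Im}z/\psi^3|^5)$. For $1\le n\le4$ we obtain
$$|\partial_e^nX_f|\lesssim N^{C\delta}\|f\|_{C^6}(\kappa_i\kappa_j)^{n/2}\upsilon_e.\tag{4.1}$$
Also $|X_f|\le N^{C\delta}\|f\|_\infty$ by Proposition 3.4 and interlacing. So $\varphi=F(X_{f_1},\dots,X_{f_k})$ obeys a bound of the form (4.1), with $C$ depending on $F$.

*Step 3: summation.* The derivatives of $\varphi$ are at most $N^{C\delta}\ell_e^{-n}$. By (3.4), the pairs meeting $J$ contribute $N^{C\delta-1/20}$ to (3.5).

For the other pairs $\kappa_i=\kappa_j=1$. On $\{|w_e|\le\ell_*\}$ we compare $w_e$ with $y_e$, and three moments match. On $\{\ell_*<|w_e|\le\ell\}$ we compare $w_e$ with $w_e+y_e$ using one derivative. Such a pair contributes at most
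$$N^{C\delta}\upsilon_e\big(N^{-7/4}\ell_*^{1/2}+N^{-2}+N^{-7/4}\ell_*^{-7/2}N^{-2/5}\big)\lesssim N^{C\delta-7/4-1/100}\upsilon_e.$$
Since $\sum_e\upsilon_e\lesssim N\operatorname{Im}\operatorname{Tr}G(z_1)\prec N^{7/4+10\delta}$, the total is $N^{C\delta-1/100}$. Choosing $\delta$ small proves (ii).

In (iii), w.v.h.p. $J=\emptyset$ and there are no defective pairs. Each pair contributes $N^{C\delta-2}\upsilon_e\prod_j\|f_j\|_{C^6}$, and the sum has the claimed size. $\square$

## 5. Cusp universality

### 5.1. Correlation kernel as contour integral

Write $\widetilde H=H'+\sqrt t\,U$. With $\omega=\omega_*+t\gamma\psi\zeta$, set
$$\Phi_N(\zeta)=\exp\Big(\frac N{2t}\big(\omega-\mathfrak b-\tau\psi^3/\gamma\big)^2\Big)\det(\omega-H').$$
Its logarithmic derivative is
$$h_N(\zeta)=\gamma\psi^{-3}\big(\omega-\mathfrak b-t\langle(H'-\omega)^{-1}\rangle\big)-\tau.\tag{5.1}$$
We use the Brézin–Hikami formula [6, 13], in the form of [11, Section 5.2]. Given $H'$, the rescaled eigenvalues of $\widetilde H$ are determinantal with kernel
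$$\frac1{(2\pi\mathrm i)^2}\oint\mathrm dz\int\mathrm dw\,\frac{\mathrm e^{xz-yw}}{w-z}\frac{\Phi_N(w)}{\Phi_N(z)}.$$
Here $z$ encircles the zeros of $\Phi_N$, and $w$ runs over a vertical line disjoint from that contour.

Let $\mathcal C_+$ run from $\infty\mathrm e^{\mathrm i\pi/6}$ to $\mathrm e^{\mathrm i\pi/6}$, then along the unit circle through $\mathrm i$ to $\mathrm e^{5\mathrm i\pi/6}$, and then to $\infty\mathrm e^{5\mathrm i\pi/6}$. Let $\mathcal C_-=-\mathcal C_+$ and $\mathcal C=\mathcal C_+\cup\mathcal C_-$. Move the contours to $\mathcal C$ and $\mathrm i\mathbb R$, collecting the residue at $z=w\in[-\mathrm i,\mathrm i]$. The kernel becomes $K^{\Phi_N}$, where
$$K^\Phi(x,y):=\frac{\sin(x-y)}{\pi(x-y)}+\frac1{(2\pi\mathrm i)^2}\int_{\mathcal C}\mathrm dz\int_{\mathrm i\mathbb R}\mathrm dw\,\frac{\mathrm e^{xz-yw}}{w-z}\frac{\Phi(w)}{\Phi(z)}.\tag{5.2}$$
The same deformation shows that $K^\Phi=K_\alpha$ for $\Phi=\mathrm e^{-P}$.

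### 5.2. Contour estimates

**Lemma 5.1.** *Let $\Phi_N(\zeta)=\mathrm e^{a\zeta^2+b\zeta}\prod_{j=1}^N(\zeta-\zeta_j)$ with real $a,b,\zeta_j$. Suppose that at least $N/2$ zeros satisfy $1<|\zeta_j|\le CN^{1/4}$, and that $|\Phi_N'/\Phi_N|\le C$ on $[\mathrm i,2\mathrm i]$. Then, for large $N$ and after multiplying $\Phi_N$ by a real constant,*
$$|\Phi_N(w)|\lesssim\mathrm e^{-|w|^2}\ \text{ on }\mathrm i\mathbb R,\qquad|\Phi_N(z)|\gtrsim\mathrm e^{|z|^2}\ \text{ on }\mathcal C.$$
*In particular $|K^{\Phi_N}(x,y)|\lesssim\mathrm e^{x^2+y^2}$. If $\Phi_N'/\Phi_N\to h$ locally uniformly on $\mathbb H$, then $h=\Phi'/\Phi$ for an entire function $\Phi$, and $K^{\Phi_N}\to K^\Phi$ locally uniformly.*

*Proof.* With $h_N=\Phi_N'/\Phi_N$ we have
$$\tfrac12\operatorname{Im}h_N(2\mathrm i)-\operatorname{Im}h_N(\mathrm i)=\sum_j\frac3{(\zeta_j^2+1)(\zeta_j^2+4)}.$$
So there are $O(1)$ zeros in $[-1,1]$, and $\sum_{|\zeta_j|>1}\zeta_j^{-4}\lesssim1$. Let $E(u)=(1-u)\mathrm e^{u+u^2/2+u^3/3}$ and normalise
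$$\Phi_N(\zeta)=\mathrm e^{Q(\zeta)}\prod_{|\zeta_j|\le1}(\zeta-\zeta_j)\prod_{|\zeta_j|>1}E(\zeta/\zeta_j),$$
where $Q$ is a real cubic with $Q(0)=0$. Both products have bounded logarithmic derivative on $[\mathrm i,2\mathrm i]$, so the coefficients of $Q$ are bounded. Thus $\Phi_N$ is locally bounded, and it is bounded below on compact subsets of $\mathbb C\setminus\mathbb R$.

For real $r$,
$$\frac{\mathrm d}{\mathrm dr}\log|E(r\mathrm e^{\mathrm i\theta})|=-\frac{r^3(\cos4\theta-r\cos3\theta)}{|1-r\mathrm e^{\mathrm i\theta}|^2}.$$
On $\mathrm i\mathbb R$ and on the rays of $\mathcal C$ we have $\cos3\theta=0$, while $\cos4\theta$ equals $1$ and $-1/2$ respectively. Hence $\log|E(u)|$ is negative on the former and positive on the latter, with modulus $\gtrsim\min(|u|^4,|u|^2)$.

Summing over the zeros gives a term of the required sign and of size $\gtrsim\min(|\zeta|^4,N^{1/2}|\zeta|^2)$. On these lines $\operatorname{Re}\zeta^3=0$, so the other factors contribute at most $C(1+|\zeta|^2)$ in the adverse direction. This proves the bounds. The last claim follows from Montel's theorem and dominated convergence. $\square$

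### 5.3. The characteristic polynomial

For off-diagonal $e$ let $\dot q_e=t\gamma\psi\,q_e'(\omega_*)$. When $b_e\ne0$, define the real number
$$\xi_e=\frac{|b_e|^{-2}-q_e^*}{\dot q_e}.$$
The point $\xi_e$ is absent if $b_e=0$ or $\dot q_e=0$. Let $\nu_N=\mathbb E\sum_e\delta_{\xi_e}$.

If $|\xi_e|\le c/\psi$, then $q_e^*>0$, $|b_e|\sim1$ and $|\dot q_e|\sim\psi$. So (3.3) and (2.2) give
$$\nu_N([j,j+1])\lesssim\phi_N\quad(|j|\le c/\psi),\qquad\nu_N(\mathbb R)\lesssim N^{1/3}.\tag{5.3}$$
Since $m(\mathfrak b)=\hat m(\omega_*)+O(\psi)$, condition (NR) says exactly that $\nu_N\to0$ vaguely. Define
$$\tau_N:=\sum_{i<j}\dot q_e\,\mathbb E|b_e|^2-\int\frac{\xi}{1+\xi^2}\,\nu_N(\mathrm d\xi).\tag{5.4}$$
The quantity $\dot q_e|b_e|^2-\xi_e/(1+\xi_e^2)$ is $O(\psi|b_e|^4)$ if $|b_e|\le c$. Otherwise it is $O(\psi|b_e|^2+(1+|\xi_e|)^{-1})$. Therefore
$$|\tau_N|\lesssim\psi\sum_e\mathbb E\min(|b_e|^4,|b_e|^2)+\int_{|\xi|\le c/\psi}\frac{\nu_N(\mathrm d\xi)}{1+|\xi|}\lesssim\phi_N\log N.\tag{5.5}$$

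**Lemma 5.2.** *Let $\tau=\tau_N$. On a likely event, $\Phi_N$ satisfies the hypothesis on the zeros in Lemma 5.1, and locally uniformly in $\zeta\in\mathbb H$,*
$$h_N(\zeta)=-\zeta^3+\alpha\zeta+\sum_e\frac1{\zeta-\xi_e}+\int\frac{\xi}{1+\xi^2}\,\nu_N(\mathrm d\xi)+O(N^{-c}).$$
*This remains true if any entries of $B_*$ are deleted together with their terms in the sum.*

*Proof.* We first treat $\check G(\omega)=(A+\mathbb EY+Y'-\omega)^{-1}$. The variances of $Y'$ are $\hat s_e-\Delta_e$, where
$$\Delta_e=\mathbb E|b_e|^2+O(N^{-5/2})=O(N^{-1.72}).$$
By Lemma 3.1, (L2) applies to $A+Y'$ near $\omega_*$. The corresponding solution of (2.1) is
$$\hat m-(\hat m^{-2}-\hat S)^{-1}\Delta\hat m+O(N^{-1.44}).$$
The matrix $\hat m^{-2}-\hat S$ is symmetric and maps $\hat m'$ to $(1,\dots,1)$. So the components of the linear correction sum to $-\sum_{i,j}\Delta_{ij}\hat m_i'\hat m_j$.

By (2.2), $\|\mathbb EY\|_{\rm HS}\lesssim N^{-0.7}$, so the trace norm of $\mathbb EY$ is at most one. Consequently $\|\check G\|\lesssim1$ w.v.h.p. on a disc around $\omega_*$, and there
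$$\check G_{xy}-\hat m_x\delta_{xy}\prec N^{-1/2},\qquad\operatorname{Tr}\check G-N\langle\hat m\rangle+\sum_{i<j}\mathbb E|b_e|^2\,q_e'(\omega)\prec1.$$
Moreover $\operatorname{Tr}(A+\mathbb EY+Y')^2\lesssim N$ w.v.h.p.

By Lemma 3.2 it is likely that all entries of $B_*$ are isolated and $\sum_e\kappa_e(b_e)\le N^{0.33}$. In particular $B_*$ has rank $o(N)$, and interlacing gives the claim about the zeros.

Define $T$ and $Q$ as in Proposition 3.4, now using $B_*$, $\hat m$ and $\check G$. Then
$$\det(H'-\omega)=\det\check G^{-1}\cdot\prod_e\big(1-|b_e|^2q_e(\omega)\big)\cdot\det(1+TQ).$$
By (3.2), both $\operatorname{Tr}TQ$ and $\|\Lambda TQ\Lambda^{-1}\|_{\rm HS}$ are $\prec N^{0.33-1/2}$. Here we use that $\Lambda$ commutes with $T$, and that $\Lambda TQ\Lambda^{-1}$ may be replaced by the similar matrix $\Lambda^{-1}TQ\Lambda=(\Lambda^{-1}T\Lambda^{-1})(\Lambda Q\Lambda)$; the stated Hilbert–Schmidt bound is needed, and asserted, only for this latter matrix. Hence $\log\det(1+TQ)=O(N^{-c})$. By Cauchy's estimate the same holds for its $\zeta$-derivative.

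Finally, $q_e=q_e^*+\dot q_e\zeta+O(\psi^2)$ and $\partial_\zeta q_e=\dot q_e+O(\psi^2)$. With (3.2) this gives
$$\partial_\zeta\log\big(1-|b_e|^2q_e\big)=\frac1{\zeta-\xi_e}+O(\psi^2\kappa_e).$$
These errors sum to $O(N^{-c})$, and so does $\psi^2\sum_e\mathbb E|b_e|^2$. Inserting everything into (5.1) and using (3.1) proves the formula. Deleting entries of $B_*$ affects none of the estimates. $\square$

### 5.4. The limit process

By (5.3), every subsequence has a further subsequence along which $\alpha$ converges and $\nu_N\to\nu$ vaguely, where $\sup_j\nu([j,j+1])<\infty$. Let $\Pi$ be a Poisson process with intensity $\nu$. With the limiting value of $\alpha$ in $P$, define
$$\frac{\Phi(w)}{\Phi(z)}=\mathrm e^{P(z)-P(w)}\lim_{R\to\infty}\exp\Big((w-z)\int_{-R}^R\frac{\xi\,\nu(\mathrm d\xi)}{1+\xi^2}\Big)\prod_{\xi\in\Pi,\ |\xi|\le R}\frac{\xi-w}{\xi-z}.\tag{5.6}$$
The limit exists almost surely by martingale convergence. The *Pearcey process with Poisson inliers* is the process that, given $\Pi$, is determinantal with kernel $K^\Phi$. For finitely many deterministic inliers, such kernels appear in [1].

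*Proof of Theorem 2.1(ii).* The points $\xi_e$ are independent, and each is present with probability $o(1)$. So they converge to $\Pi$. In Lemma 5.2, the combined contribution of $|\xi|>R$ to the sum and the integral has $L^2$ norm $O(R^{-1/2})+o(1)$, by (5.3). Hence $h_N\to\Phi'/\Phi$ in distribution, as holomorphic functions on $\mathbb H$.

By Skorokhod's theorem and Lemma 5.1, we may assume that $K^{\Phi_N}\to K^\Phi$ almost surely and locally uniformly. The Fredholm expansion and Hadamard's inequality give convergence in distribution of the rescaled eigenvalues of $\widetilde H$.

For the correlation functions, we show that the number of these points in a compact set has bounded moments. By Proposition 4.1(i) we may restrict to likely events. By (5.3) and Chebyshev's inequality, it is likely that the region $|\xi|\gtrsim1/\psi$ contributes $O(1)$ to $h_N$ on $[\mathrm i,2\mathrm i]$.

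Split the remaining region into shells $I_j=\{2^j<|\xi|\le2^{j+1}\}$. Let $j_0\ge0$ be minimal such that every shell with $j\ge j_0$ contains at most $C2^j$ points and satisfies
$$\Big|\sum_{\xi_e\in I_j}\xi_e^{-1}-\int_{I_j}\xi^{-1}\nu_N(\mathrm d\xi)\Big|\le2^{-j/4}.$$
Bernstein's inequality gives $\mathbb P(j_0>j)\lesssim\exp(-c2^{j/2})$. Delete from $B_*$ the $n$ entries with $|\xi_e|\le2^{j_0}$. This changes the number of eigenvalues in an interval by at most $4n$, and $n$ has bounded moments.

After the deletion, $h_N$ is a real constant of size $O(1+j_0)$ plus a function bounded on $[\mathrm i,2\mathrm i]$. The constant only translates the kernel. By Lemma 5.1 the kernel is thus $O(\mathrm e^{Cj_0^2})$ on compact sets, and this bound has bounded moments too.

Proposition 4.1(ii), applied to exponentials and polynomials of linear statistics, transfers both modes of convergence to $H$. $\square$

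### 5.5. Detecting the inliers

**Proposition 5.3.** *Let $\tau'\in\mathbb R$. If $\mathbb EK^\Phi(x+\tau',x+\tau')=K_\alpha(x,x)$ for all real $x$, then $\nu=0$ and $\tau'=0$.*

*Proof.* Put
$$\mathsf m(z)=\tau'+\int\Big(\frac1{\xi-z}-\frac\xi{1+\xi^2}\Big)\nu(\mathrm d\xi).$$
For $|\operatorname{Im}z|\ge c(1+|z|)$ we have $|\mathsf m(z)|\lesssim\log(2+|z|)$ and $|\operatorname{Im}\mathsf m(z)|\lesssim1$. By Campbell's formula, the expression under the limit in (5.6) has $L^2$ norm at most $\mathrm e^{C(1+|z|+|w|)^2}$, uniformly in $R$. The same formula gives
$$\mathrm e^{(z-w)\tau'}\,\mathbb E\frac{\Phi(w)}{\Phi(z)}=\mathrm e^{P(z)-P(w)+(z-w)\mathsf m(z)}.$$
Differentiate the assumed identity in $x$ and convolve it with the standard Gaussian. We obtain
$$\int_{\mathcal C}\mathrm dz\int_{\mathrm i\mathbb R}\mathrm dw\;\mathrm e^{P(z)-P(w)+(z-w)x+(z-w)^2/2}\big(\mathrm e^{(z-w)\mathsf m(z)}-1\big)=0.$$

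Deform $\mathcal C$ to the hyperbola $\mathcal H=\{\beta=1\}$, where $\beta(z)=(\operatorname{Im}z)^2-3(\operatorname{Re}z)^2$. For fixed $z$, move the $w$-contour to $w=z+\mathrm iu$, $u\in\mathbb R$. With $d=2u\operatorname{Im}z+u^2$, a direct computation gives
$$\operatorname{Re}\big[P(z)-P(z+\mathrm iu)\big]=\tfrac14(\beta+\alpha)^2-\tfrac14(\beta+\alpha+d)^2.\tag{5.7}$$
Hence the integral
$$D(u)=\int_{\mathcal H}\mathrm e^{P(z)-P(z+\mathrm iu)}\big(\mathrm e^{-\mathrm iu\mathsf m(z)}-1\big)\,\mathrm dz$$
converges absolutely for $u\ne0$, with bound $C\mathrm e^{C|u|}\log(2+1/|u|)$. By Fubini's theorem, the Fourier transform of $D(u)\mathrm e^{-u^2/2}$ vanishes. So $D(u)=0$ for all $u>0$.

Let $u>0$. By (5.7), the integrand decays like a Gaussian above the upper branch of $\mathcal H$, so that branch contributes zero. It also decays between the lower branch and $\mathcal C_-$. We may therefore replace $\mathcal H$ by $\mathcal C_-$.

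On the rays of $\mathcal C_-$ we have $-\mathrm iuz^3=-u|z|^3$. For $u\le1/2$ we also have
$$P(z)-P(z+\mathrm iu)=-\mathrm iuz^3+O(u^2|z|^2+u|z|).$$
Expanding the identity $D(u)/u=0$ yields
$$I(u):=\int_{\mathcal C_-}\mathrm e^{-\mathrm iuz^3}\mathsf m(z)\,\mathrm dz=O\big(u^{1/3}\log(1/u)\big).$$
For $u\ge1/2$ we have $|I(u)|\lesssim\mathrm e^u$. Hence, as $y\to\infty$,
$$\int_{\mathcal C_-}\frac{\mathsf m(z)\,\mathrm dz}{y^3+\mathrm iz^3}=\int_0^\infty\mathrm e^{-y^3u}I(u)\,\mathrm du=O(y^{-4}\log y).$$
The only pole below $\mathcal C_-$ is $z=-\mathrm iy$, so the left side has modulus $\frac{2\pi}3y^{-2}|\mathsf m(-\mathrm iy)|$. Thus $y\,\mathsf m(-\mathrm iy)\to0$. On the other hand,
$$y|\operatorname{Im}\mathsf m(-\mathrm iy)|=\int\frac{y^2}{\xi^2+y^2}\,\nu(\mathrm d\xi)\to\nu(\mathbb R).$$
So $\nu=0$, and then $\tau'=0$. $\square$

### 5.6. Proofs of the remaining results

*Proof of Theorem 2.1(i).* The bound on $\tau_N$ is (5.5). If (NR) holds, every limit $\nu$ is zero. Part (ii) then gives Pearcey statistics whenever $\tau_N'\to0$. If (NR) fails or $\tau_N'\not\to0$, some subsequence has a limit $(\nu,\tau')\ne(0,0)$. By Proposition 5.3, the one-point function along it does not converge to the Pearcey one. $\square$

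*Proof of Corollary 2.2.* Part (i) follows from (5.3). Under the first hypothesis of (ii), $\tau_N\to0$ by (5.5). The second hypothesis implies $\phi\to0$. It also makes the first term in (5.5) $O(\psi\log N)$. The second term there is at most $\sum_e\mathbb P(|w_e|>c)$, which tends to zero.

In (iii), $\mathfrak b=\omega_*=0$ and $m_i(0)=\pm1$. Reflection exchanges the two blocks, so $\nu_N$ is symmetric and $\sum_e\dot q_e=0$. Thus $\tau_N=0$. Condition (NR) becomes $N^2\,\mathbb P\big(||x|-\sqrt N|\le RN^{1/4}\big)\to0$ for all $R$, which is equivalent to the stated limit. $\square$

*Proof of Theorem 2.3.* Take $\ell_*=\infty$ and $\tau=0$. Then $H'=A+Y'$ is light with variance matrix $\hat S$. By (L2), (5.1) and (3.1), w.v.h.p.
$$h_N(\zeta)=-\zeta^3+\alpha\zeta+O(N^{4\epsilon}\psi)\qquad\text{for }|\zeta|\le N^\epsilon.$$
So $\Phi_N/\Phi_N(0)=\mathrm e^{-P}(1+O(N^{5\epsilon}\psi))$ there. By Lemma 5.1 the rest of the contours is negligible. Hence $K^{\Phi_N}=K_\alpha+O(N^{5\epsilon}\psi)$ on compact sets, which proves the bound for $\widetilde H$.

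To pass to $H$, expand $F$ in a Fourier series multiplied by a product cutoff. For a product function, the sum over distinct indices is a polynomial in linear statistics. The Fourier coefficients decay faster than any power, so Proposition 4.1(iii) can be summed over the series.

For optimality, let $9$ divide $N$ and take $H=A+U$. Let $A$ have the eigenvalue $1/\sqrt3$ with multiplicity $N/9$, and $-2/\sqrt3$ with multiplicity $8N/9$. Then
$$\langle A^{-2}\rangle=1,\qquad\langle A^{-3}\rangle=0,\qquad\langle A^{-5}\rangle\ne0.$$
So $\rho$ has an exact cusp, and (5.1) applies with $t=1$, $H'=A$ and $\omega_*=0$. It gives
$$\log\frac{\Phi_N(\zeta)}{\Phi_N(0)}=-\zeta^4/4+c_5\psi\zeta^5+O(\psi^2|\zeta|^6),\qquad c_5\ne0.$$
The one-point function is therefore $K_0(x,x)+c_5\psi\,\Theta(x)+o(\psi)$, where
$$\Theta(x)=\frac1{(2\pi\mathrm i)^2}\int_\Xi\mathrm dz\int_{\mathrm i\mathbb R}\mathrm dw\,\frac{w^5-z^5}{w-z}\,\mathrm e^{z^4/4-w^4/4+x(z-w)}.$$
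By parity, $\Theta'(0)$ is a nonzero multiple of
$$\int_\Xi z^5\mathrm e^{z^4/4}\,\mathrm dz=4\mathrm i\int_0^\infty r^5\mathrm e^{-r^4/4}\,\mathrm dr\ne0.$$
So $|\mathcal E_N(F,0)|\gtrsim N^{-1/4}$ for some test function $F$. $\square$

## Appendix A. Moment matching

**Lemma A.1.** *For all $c,C>0$ and all sufficiently small $t>0$ there is $C'$ with the following property. Let $x$ be a complex random variable with $\mathbb E|x|^3\le C$ whose real and imaginary parts have covariance matrix at least $c$. Then $x$ has the same moments up to order three as:*

*(a) a variable bounded by $C'$;*

*(b) a variable $\mathbb Ex+y'+\sqrt t\,g$, where $g$ is standard complex Gaussian, and $y'$ is independent of $g$, centred, bounded by $C'$, and has covariance matrix at least $c/4$.*

*The analogous statement holds for real variables.*

*Proof.* Identify $\mathbb C$ with $\mathbb R^2$ and fix four pairwise non-parallel unit vectors $u_n$. Their cubes form a basis of the symmetric 3-tensors. So the third cumulant of $x$ equals $\sum_nc_nu_n^{\otimes3}$ with bounded $c_n$.

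Let $\chi_n$ be independent centred two-point variables with variance $c/16$ and third moment $c_n$. They are bounded, and $\sum_n\chi_nu_n$ has the required third cumulant and covariance at most $c/4$. Add $\mathbb Ex$, and in case (b) add $\sqrt t\,g$. Finally add an independent bounded symmetric vector carrying the remaining covariance. Cumulants of independent variables add, so the moments match. The real case is the same with a single $u_n$. $\square$
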